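\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bze}{\boldsymbol{\zeta}^\epsilon}
\newcommand{\ue}{\bu^\epsilon}
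\newcommand{\dt}{\partial_t}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}

\title[Calming and the strong energy inequality]
{Calmed Navier-Stokes Equations in Rough Unbounded Domains: Strong Convergence, the Strong Energy Inequality, and Moving Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct weak solutions of the three-dimensional incompressible Navier-Stokes equations that satisfy Leray's strong energy inequality in unbounded domains with non-smooth boundary. For noncompact boundaries, such solutions were previously available only under uniform regularity of $C^2$ type. We obtain them for all finite-energy data in every locally inner uniform domain. This class contains the uniformly Lipschitz domains, as well as domains with slits or fractal walls. We also obtain them for the free motion of a rigid body of arbitrary shape in a viscous fluid, which settles a problem stated by Maremonti and Palma. The solutions are limits of solutions to the calmed rotational equations of Enlow, Larios, and Wu. The calmed nonlinearity is orthogonal to the velocity at every point, and we use this to show that no energy escapes to infinity as the calming is removed. No $L^q$ theory for the Stokes operator is needed.
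\end{abstract}

\maketitle

\section{Introduction}

\noindent
Can a viscous fluid receive energy from spatial infinity? For Leray's weak solutions in $\R^3$ \cite{Leray} it cannot, since their energy inequality may be started from almost any time. Hopf's solutions \cite{Hopf} exist in every domain, but in general they are only known to satisfy the inequality started from time zero. The stronger form is what allows a weak solution to be compared with a strong solution issued from a later time, as in Leray's structure theorem. In a bounded domain it follows from Rellich's theorem. In an unbounded domain, approximate solutions might send energy to infinity and recover it later. This is hard to exclude because the pressure acts instantly at any distance. The existence of solutions with the strong energy inequality in general unbounded domains is a long-standing question (see, e.g., \cite{Masuda,Galdi,Sohr}). In this work we answer it for a large class of non-smooth domains.

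Let $\Omega\subset\R^3$ be open and connected, and let $\nu>0$. We consider the Navier-Stokes equations (NSE)
\begin{equation}\label{NSE}
\left\{
\begin{aligned}
\dt\bu+(\bu\cdot\nabla)\bu+\nabla p&=\nu\Delta\bu+\bbf,\qquad \nabla\cdot\bu=0
&&\text{in }\Omega\times(0,\infty),\\
\bu|_{\partial\Omega}&=\mathbf 0,\qquad \bu(\cdot,0)=\bu_0 .
\end{aligned}\right.
\end{equation}
The \emph{strong energy inequality} is the requirement that
\begin{equation}\label{SEI}
\frac12\|\bu(t)\|^2+\nu\int_s^t\|\nabla\bu\|^2\,d\tau
\le\frac12\|\bu(s)\|^2+\int_s^t\langle\bbf,\bu\rangle\,d\tau
\end{equation}
hold for $s=0$, for almost every $s>0$, and for all $t\ge s$. Here $\|\cdot\|$ is the $L^2$ norm.

Our starting point is the calmed rotational system introduced by Enlow, Larios, and Wu \cite{ELW} on bounded domains:
\begin{equation}\label{cNSE}
\left\{
\begin{aligned}
\dt\ue+\bN^\epsilon+\nabla\pi&=\nu\Delta\ue+\bbf,\qquad\nabla\cdot\ue=0,\\
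\bN^\epsilon&:=(\curl\ue)\times\bze(\ue),\\
\ue|_{\partial\Omega}&=\mathbf 0,\qquad\ue(\cdot,0)=\bu_0 .
\end{aligned}\right.
\end{equation}
The calming function $\bze:\R^3\to\R^3$ is bounded and $1$-Lipschitz. Moreover, $\bze(y)$ is a scalar multiple of $y$, and $\bze(y)\to y$ as $\epsilon\to0^+$. One may take $\bze(y)=y/(1+\epsilon|y|)$. Three features make \eqref{cNSE} suitable for our purpose:
\begin{itemize}
\item It involves no mollifier, so it makes sense next to any boundary.
\item For fixed $\epsilon$ the nonlinearity is square integrable, so energy calculations are exact for weak solutions.
\item At almost every point,
\begin{equation}\label{pointwise}
\bN^\epsilon\cdot\ue=0,\qquad|\bN^\epsilon|\le|\curl\ue|\,|\ue|.
\end{equation}
\end{itemize}
By \eqref{pointwise}, the nonlinearity is orthogonal not only to $\ue$, but to $\phi\ue$ for every cutoff $\phi$. It therefore enters a localized energy balance only through the correction that makes $\phi\ue$ divergence-free.

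Two such corrections are available. The Helmholtz correction is orthogonal to $\dt\ue$, but violates the no-slip condition. The Bogovski\u{\i} correction respects the no-slip condition, but its pairing with $\dt\ue$ is not controlled. We combine them. At time frequency $\tau$ we use the first on lengths above $|\tau|^{-1/2}$, and the second on lengths below. The only elliptic regularity this requires is the De Giorgi-Moser estimate for the scalar Neumann problem.

\begin{remark}
Solutions satisfying \eqref{SEI} in smooth exterior domains were constructed by Galdi and Maremonti \cite{GM} and by Miyakawa and Sohr \cite{MS}. The closest earlier result is due to Farwig, Kozono, and Sohr \cite{FKS}, who treated all uniformly $C^2$ domains. They control the pressure by maximal regularity in $L^2+L^q$, a theory later extended to uniformly $C^{1,1}$ domains \cite{FKS2}. For bounded non-smooth domains there are $L^q$ results of Shen \cite{Shen} and Breit \cite{Breit}, and Wolf \cite{Wolf} constructed a local pressure in the interior of any domain. We know of no construction of solutions satisfying \eqref{SEI} in general unbounded domains that are merely uniformly Lipschitz. For a freely moving rigid body, weak solutions go back to Serre \cite{Serre}. Maremonti and Palma \cite{MP} recently described the strong energy inequality for that problem as out of reach, even for a smooth body.

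Several of our tools have precedents. Truncation of the nonlinearity appears in \cite{YG}. Fractional time regularity was used to obtain local energy inequalities by Guermond \cite{Guermond}. Sums of local Bogovski\u{\i} corrections appear in \cite{DRS,BDF}, and Lemma \ref{lem_trace} is an elementary inequality of Fefferman-Phong type \cite{Fefferman}.
\end{remark}

\subsection{Main results}
The spaces $\cV$, $H$, and $V$ are the usual ones, recalled in Section \ref{sec_pre}. We write $d_\Omega(x,y)$ for the infimum of the lengths of curves joining $x$ to $y$ in $\Omega$, and we set $D(x,r)=\{y\in\Omega:d_\Omega(x,y)<r\}$.

\begin{definition}\label{def_uniform}
The domain $\Omega$ is \emph{locally inner uniform} if there are $c\in(0,1]$ and $r_0>0$ with the following property. Any $x,y\in\Omega$ with $d_\Omega(x,y)<r_0$ are joined by a curve $\gamma:[0,l]\to\Omega$, parametrized by arclength, such that
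\[
l\le c^{-1}d_\Omega(x,y),\qquad\dist(\gamma(s),\partial\Omega)\ge c\min\{s,l-s\}.
\]
\end{definition}

This is the small-scale form of a standard condition; see \cite{Jones,GSC}. Uniformly Lipschitz domains satisfy it, whatever their Lipschitz constant: one moves up the axis of an interior cone, across, and down again. So does a pipe whose cross-section is a von Koch snowflake. Because the inner distance is used, so do two half-spaces joined by a circular hole in a wall of zero thickness.

A bounded open set $U$ is a \emph{$c_1$-John domain} if every point of $U$ is joined to a fixed center by a curve $\gamma$, parametrized by arclength from that point, with $\dist(\gamma(s),\partial U)\ge c_1s$. We use Definition \ref{def_uniform} only through the next proposition, which is proved in the Appendix.

\begin{proposition}\label{prop_geom}
Let $\Omega$ be unbounded and locally inner uniform. There are $K\ge1$, $c_1>0$, and $r_1\in(0,1]$ such that for all $x\in\Omega$ and $0<r\le r_1$:
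\begin{enumerate}
\item $D(x,r)$ contains a Euclidean ball of radius $r/K$;
\item there is a $c_1$-John domain $U(x,r)$ with $D(x,r)\subset U(x,r)\subset D(x,Kr)$.
\end{enumerate}
\end{proposition}

\begin{definition}[Weak solution]
Let $\bu_0\in H$ and $\bbf\in L^2_{loc}([0,\infty);V')$. A \emph{weak solution} of \eqref{NSE} is a weakly continuous map $\bu:[0,\infty)\to H$ such that $\bu\in L^2_{loc}([0,\infty);V)$, $\bu(0)=\bu_0$, and
\[
\frac{d}{dt}(\bu,\bpsi)+\nu(\nabla\bu,\nabla\bpsi)+((\bu\cdot\nabla)\bu,\bpsi)=\langle\bbf,\bpsi\rangle
\quad\text{in }\mathcal D'(0,\infty)
\]
for all $\bpsi\in\cV$. Weak solutions of \eqref{cNSE} are defined in the same way, with $\bN^\epsilon$ in place of $(\bu\cdot\nabla)\bu$.
\end{definition}

The first theorem is a routine extension of results in \cite{ELW} to arbitrary domains.

\begin{theorem}[Calmed solutions]\label{thm_calm}
Let $\Omega$ be any domain, $\bu_0\in H$, and $\bbf\in L^2_{loc}([0,\infty);V')$. For each $\epsilon>0$, system \eqref{cNSE} has a weak solution $\ue\in C([0,\infty);H)$ with $\dt\ue\in L^2_{loc}([0,\infty);V')$. It satisfies \eqref{SEI} with equality for all $0\le s\le t$. Every sequence $\epsilon\to0^+$ has a subsequence along which, for all $t,T,R$,
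\begin{equation}\label{conv}
\begin{gathered}
\ue(t)\rightharpoonup\bu(t)\text{ in }H,\qquad\ue\rightharpoonup\bu\text{ in }L^2(0,T;V),\\
\ue\to\bu\text{ in }L^2(0,T;L^2(\Omega\cap B_R)),
\end{gathered}
\end{equation}
where $\bu$ is a weak solution of \eqref{NSE}.
\end{theorem}

The next two theorems are our main results for noncompact boundaries.

\begin{theorem}[Strong convergence]\label{thm_conv}
Let $\Omega$ be unbounded and locally inner uniform. Along any sequence satisfying \eqref{conv}, we have $\ue\to\bu$ in $L^2(0,T;L^2(\Omega))$ for every $T>0$.
\end{theorem}

\begin{theorem}[Strong energy inequality]\label{thm_SEI}
Let $\Omega$ be unbounded and locally inner uniform. For all $\bu_0\in H$ and $\bbf\in L^2_{loc}([0,\infty);V')$, system \eqref{NSE} has a weak solution satisfying the strong energy inequality. Indeed, every limit in \eqref{conv} is such a solution.
\end{theorem}

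When the boundary is compact we need no geometric hypothesis, and the obstacle may move. Let $\cO\subset\R^3$ be a compact set of positive measure, occupied by a rigid body with center of mass at the origin. Its density $\mu$ is bounded above and below by positive constants, and we put $\mu=1$ in the fluid. Let $\cV_\cO$ consist of the divergence-free fields in $C_c^\infty(\R^3)^3$ that coincide with a rigid motion near $\cO$. Let $H_\cO$ and $V_\cO$ be its closures in $L^2$ and $H^1$. Each $\bu\in H_\cO$ equals $\ba+\bb\times x$ on $\cO$, where $\ba$ and $\bb$ are bounded linear functions of $\bu$. In the frame of the body, the fluid equations and Newton's laws have the weak form (see \cite{Serre,MP})
\begin{equation}\label{body}
\frac{d}{dt}(\mu\bu,\bpsi)+\nu(\nabla\bu,\nabla\bpsi)
+\big(((\bu-\ba-\bb\times x)\cdot\nabla)\bu+\mu\,\bb\times\bu,\bpsi\big)=0
\end{equation}
for all $\bpsi\in\cV_\cO$, with integrals taken over $\R^3$.

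\begin{theorem}[Bodies of arbitrary shape]\label{thm_body}
For every $\bu_0\in H_\cO$, equation \eqref{body} has a solution $\bu\in L^2_{loc}([0,\infty);V_\cO)$, weakly continuous in $H_\cO$, with $\bu(0)=\bu_0$ and
\begin{equation}\label{SEIbody}
\frac12(\mu\bu(t),\bu(t))+\nu\int_s^t\|\nabla\bu\|^2\,d\tau\le\frac12(\mu\bu(s),\bu(s))
\end{equation}
for $s=0$, almost every $s>0$, and all $t\ge s$. Likewise, if $\Omega$ is any domain with bounded complement, $\bu_0\in H$, and $\bbf=\mathbf 0$, then \eqref{NSE} has a weak solution satisfying the strong energy inequality.
\end{theorem}

\begin{remark}
We do not settle the case of a completely arbitrary domain with noncompact boundary. For example, Theorem \ref{thm_SEI} does not cover domains with outward cusps.
\end{remark}

\section{Preliminaries}\label{sec_pre}

\noindent
Let $\cV=\{\bpsi\in C_c^\infty(\Omega)^3:\nabla\cdot\bpsi=0\}$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We write $(\cdot,\cdot)$ for the $L^2$ inner product, $B_R$ for the ball $B(0,R)$, and $P_\sigma$ for the orthogonal projection onto $H$. The space $H^\perp$ consists of the square integrable gradients of functions in $H^1_{loc}(\Omega)$ \cite[Section II.2.5]{Sohr}. Vector fields are extended by zero outside $\Omega$. By composing with the orthogonal projection of $H^1_0$ onto $V$, we regard $\bbf$ as taking values in $H^{-1}$.

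Let $W$ be the closure of $C_c^\infty(\Omega)^3$ in the Hilbert norm $(\|\bF\|^2+\|\nabla\cdot\bF\|^2)^{1/2}$. It contains $H$ and $H^1_0$, and
\begin{equation}\label{parts}
(\bF,\nabla\xi)=-(\nabla\cdot\bF,\xi)\qquad\text{for }\bF\in W,\ \xi\in H^1(\Omega).
\end{equation}

We recall two results on a $c_1$-John domain $U\subset\R^3$. In both, the constant depends only on $c_1$. First, by \cite{Bojarski}, every $\psi\in H^1_{loc}(U)$ with $\nabla\psi\in L^2(U)$ satisfies
\begin{equation}\label{SP}
\|\psi-\psi_U\|_{L^6(U)}\le C\|\nabla\psi\|_{L^2(U)},
\end{equation}
where $\psi_U$ is the mean of $\psi$. It follows that $\|\psi-\psi_U\|_{L^2(U)}\le C\operatorname{diam}(U)\|\nabla\psi\|_{L^2(U)}$, and that $H^1(U)$ embeds compactly in $L^2(U)$. Second, by \cite{ADM} and \cite[Theorem 5.2]{DRS}, there is a linear operator $\cB_U$ from the mean-free functions in $L^2(U)$ to $H^1_0(U)^3$ with
\begin{equation}\label{Bog}
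\nabla\cdot\cB_Ug=g,\qquad\|\nabla\cB_Ug\|\le C\|g\|.
\end{equation}
Moreover, $\cB_Ug\in C_c^\infty(U)^3$ whenever $g\in C_c^\infty(U)$.

For the rest of this section, and in Sections \ref{sec_linear}--\ref{sec_SEI}, $\Omega$ is unbounded and locally inner uniform. Set $h_0=r_1/3$. For $0<h\le h_0$, choose a maximal family $\{x_i\}$ that is $h$-separated for $d_\Omega$, and put $U_i=U(x_i,3h)$. The sets $D(x_i,h)$ cover $\Omega$. The sets $D(x_i,h/2)$ are disjoint and have volume comparable to $h^3$. Counting volumes, we find that
\begin{equation}\label{overlap}
\text{every Euclidean ball of radius $h$ meets at most $C$ of the sets $U_i$.}
\end{equation}
Dividing the functions $\min\{1,(2-d_\Omega(x_i,\cdot)/h)_+\}$ by their sum gives a locally Lipschitz partition of unity $\{\eta_i\}$ on $\Omega$. It satisfies $|\nabla\eta_i|\le C/h$, and $\eta_i=0$ outside $D(x_i,2h)$. Taking $h=h_0$ and summing \eqref{SP} over the $U_i$, we obtain
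\begin{equation}\label{Sob}
\|\psi\|_{L^6(\Omega)}\le C\|\psi\|_{H^1(\Omega)}.
\end{equation}

For an exponent $\alpha\in(0,\frac12)$, which will be fixed in Lemma \ref{lem_DG}, let $X$ be the Morrey space with norm
\[
\|\bz\|_X=\|\bz\|+\sup_{x\in\R^3,\ 0<r\le1}r^{-\frac12-\alpha}\|\bz\|_{L^2(B(x,r))}.
\]
By H\"older's and Sobolev's inequalities, $H^1_0$ embeds in $X$.

\begin{lemma}\label{lem_trace}
For $\bz\in X$ and $\bv\in H^1_0$,
\[
\big\||\bz||\bv|\big\|\le C\|\bz\|_X\|\bv\|^{\alpha}\|\bv\|_{H^1}^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
If a function $a$ is constant on dyadic cubes of side $2^{-j}$, $j\ge0$, then $\||\bz|a\|\le C2^{j(1-\alpha)}\|\bz\|_X\|a\|$. Let $E_j$ denote averaging over these cubes. Then $\bv=E_0\bv+\sum_{j\ge0}(E_{j+1}-E_j)\bv$ almost everywhere. By Poincar\'e's inequality on cubes, the $j$-th difference has norm at most $C\min\{\|\bv\|,2^{-j}\|\bv\|_{H^1}\}$. Hence
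\[
\big\||\bz||\bv|\big\|\le C\|\bz\|_X\sum_{j\ge0}2^{j(1-\alpha)}\min\{\|\bv\|,2^{-j}\|\bv\|_{H^1}\}.
\]
Splitting the sum at $2^j=\|\bv\|_{H^1}/\|\bv\|$ gives the claim.
\end{proof}

\section{Existence of Calmed Solutions in Arbitrary Domains}\label{sec_calm}

We use Hopf's compactness argument twice. Suppose that, for every $T$, a sequence $\bu_m$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and that $(\bu_m(\cdot),\bpsi)$ is equicontinuous on $[0,T]$ for $\bpsi$ in a dense subset of $H$. Then a subsequence converges in the sense of \eqref{conv} to a weakly continuous limit. The first two convergences follow from the Arzel\`a-Ascoli and Banach-Alaoglu theorems. The first implies convergence in $L^2(0,T;H^{-1}(B_R))$, and interpolation with the bound in $L^2(0,T;H^1(\R^3))$ gives the third.

\subsection{Proof of Theorem \ref{thm_calm}}
Choose an orthonormal basis of $H$ consisting of elements of $\cV$ whose span is dense in $V$. Let $\bu_m$ be the corresponding Galerkin approximations of \eqref{cNSE}. By \eqref{pointwise},
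\[
\frac12\frac{d}{dt}\|\bu_m\|^2+\nu\|\nabla\bu_m\|^2=\langle\bbf,\bu_m\rangle.
\]
Gr\"onwall's inequality bounds $\bu_m$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$, uniformly in $m$ and $\epsilon$. Since $\bze$ is bounded, $(\curl\bu_m)\times\bze(\bu_m)$ is bounded in $L^2(0,T;L^2)$ for fixed $\epsilon$. This gives the required equicontinuity, so a subsequence converges to some $\ue$.

The factor $\curl\bu_m$ converges weakly, and $\bze(\bu_m)$ converges strongly in $L^2$ on bounded sets. Their product therefore converges weakly in $L^2(0,T;L^2)$ to $\bN^\epsilon$. Thus
\begin{equation}\label{weakcalm}
\langle\dt\ue,\bpsi\rangle+\nu(\nabla\ue,\nabla\bpsi)+(\bN^\epsilon,\bpsi)=\langle\bbf,\bpsi\rangle
\qquad\text{for all }\bpsi\in V,
\end{equation}
with $\dt\ue\in L^2(0,T;V')$. The Lions-Magenes Lemma \cite[Chapter III, Lemma 1.2]{Temam} and \eqref{pointwise} give continuity in $H$ and the energy identity.

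For $\bpsi\in\cV$ we have $|(\bN^\epsilon,\bpsi)|\le C\|\bpsi\|_{L^\infty}\|\nabla\ue\|\|\ue\|$. Hence $(\ue,\bpsi)$ is equicontinuous uniformly in $\epsilon$, and \eqref{conv} holds along a subsequence. Since $|\bze(\ue)-\bu|\le|\ue-\bu|+|\bze(\bu)-\bu|$, we have $\bze(\ue)\to\bu$ in $L^2$ on bounded sets. So $\bN^\epsilon\to(\curl\bu)\times\bu$ in distributions. This limit differs from $(\bu\cdot\nabla)\bu$ by a gradient, and $\bu$ is a weak solution of \eqref{NSE}. \qed

\section{Linear Estimates near a Rough Boundary}\label{sec_linear}

In this section we estimate the two corrections described in the Introduction. Constants depend only on $\Omega$. We begin with the Neumann problem, following Moser's classical argument (see, e.g., \cite[Chapter 4]{HL}).

\begin{lemma}\label{lem_DG}
There are $\alpha\in(0,\frac12)$ and $r_2\in(0,h_0]$ with the following property. Let $D=D(x,r_2)$, $\rho\in H^1(D)$, $\bF\in L^6(D)^3$, and $g\in L^2(D)$. Suppose that $(\nabla\rho+\bF,\nabla\xi)=(g,\xi)$ for all $\xi\in H^1(\Omega)$ that vanish almost everywhere outside $D$. Then, for $0<r\le r_2$,
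\[
\|\nabla\rho\|_{L^2(D(x,r))}\le Cr^{\frac12+\alpha}\big(\|\nabla\rho\|_{L^2(D)}+\|\bF\|_{L^6(D)}+\|g\|_{L^2(D)}\big).
\]
\end{lemma}

\begin{proof}
Write $D_r=D(x,r)$, and let $Z_r$ be the space of $\xi\in H^1(\Omega)$ that vanish almost everywhere outside $D_r$. For such $\xi$, H\"older's inequality gives $\|\xi\|\le Cr\|\xi\|_{L^6}$. If $r_2$ is small, \eqref{Sob} then yields
\begin{equation}\label{Sob0}
r^{-1}\|\xi\|+\|\xi\|_{L^6}\le C\|\nabla\xi\|\qquad\text{for }\xi\in Z_r,\ r\le r_2.
\end{equation}
All cutoffs $\eta$ below are Lipschitz functions of $d_\Omega(x,\cdot)$. We call $w\in H^1(D_r)$ subharmonic in $D_r$ if $(\nabla w,\nabla\xi)\le0$ for all nonnegative $\xi\in Z_{r'}$ and all $r'<r$. We call $w$ harmonic if $w$ and $-w$ are both subharmonic.

Let $w\ge0$ be subharmonic in $D_{2s}$. Testing with $\eta^2w$ gives Caccioppoli's inequality. Testing with the usual truncations of $\eta^2w^{2\beta-1}$ and using \eqref{Sob0} gives
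\[
\|w^\beta\|_{L^6(D_{s'})}\le C\beta(s''-s')^{-1}\|w^\beta\|_{L^2(D_{s''})}
\]
for $\beta\ge1$ and $s'<s''\le2s$. Iterating over $\beta=3^j$, we arrive at
\begin{equation}\label{Moser}
s\|\nabla w\|_{L^2(D_s)}+s^{3/2}\sup_{D_s}w\le C\|w\|_{L^2(D_{2s})}.
\end{equation}

Now let $\rho_0$ be harmonic in $D_r$, and let $4Ks\le r$. Suppose $0\le\rho_0\le1$ in $D_{4Ks}$, and put $U=U(x,2s)\subset D_{2Ks}$. Replacing $\rho_0$ by $1-\rho_0$ if necessary, we may assume that $\rho_0\ge\frac12$ on at least half of $U$. For $\delta\in(0,1)$, the function
\[
w=\max\{0,-\log(2\rho_0+\delta)\}
\]
is a convex Lipschitz function of $\rho_0$, so it is subharmonic in $D_{4Ks}$. It vanishes on at least half of $U$. Testing the equation for $\rho_0$ with $\eta^2/(2\rho_0+\delta)$ gives $\|\nabla w\|_{L^2(U)}^2\le4\|\nabla\eta\|^2\le Cs$. Hence $\|w\|_{L^2(U)}\le Cs^{3/2}$ by \eqref{SP}, and $w\le C$ on $D_s$ by \eqref{Moser}. Letting $\delta\to0$, we see that $\rho_0$ is bounded below on $D_s$ by a fixed positive constant.

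Thus the oscillation of a harmonic function drops by a fixed factor from $D_{4Ks}$ to $D_s$. By iteration, there is $\alpha_0>0$ such that, for $s\le r/2K$,
\[
\osc_{D_s}\rho_0\le C(s/r)^{\alpha_0}\osc_{D_{r/2K}}\rho_0
\le C(s/r)^{\alpha_0}r^{-1/2}\|\nabla\rho_0\|_{L^2(D_r)}.
\]
The last step uses \eqref{Moser} for $|\rho_0-(\rho_0)_{U(x,r/K)}|$, followed by \eqref{SP}. Applying the gradient bound in \eqref{Moser}, we obtain
\begin{equation}\label{decay}
\|\nabla\rho_0\|_{L^2(D_s)}\le C(s/r)^{\frac12+\alpha_0}\|\nabla\rho_0\|_{L^2(D_r)}
\end{equation}
for $s\le r/4K$. For $r/4K<s\le r$ this bound is trivial.

Finally, let $\rho_1\in Z_r$ solve $(\nabla\rho_1+\bF,\nabla\xi)=(g,\xi)$ for all $\xi\in Z_r$. By \eqref{Sob0}, $\|\nabla\rho_1\|\le CrM$, where $M=\|\bF\|_{L^6(D)}+\|g\|_{L^2(D)}$. The function $\rho-\rho_1$ is harmonic in $D_r$, so \eqref{decay} gives
\[
\|\nabla\rho\|_{L^2(D_{\vartheta r})}\le C\vartheta^{\frac12+\alpha_0}\|\nabla\rho\|_{L^2(D_r)}+CrM,\qquad0<\vartheta<1.
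\]
Fix $0<\alpha<\min\{\alpha_0,\frac12\}$, choose $\vartheta$ with $C\vartheta^{\alpha_0}\le\frac12\vartheta^{\alpha}$, and iterate.
\end{proof}

\begin{lemma}\label{lem_Y}
Let $\phi\in C_c^\infty(\R^3)$ satisfy $0\le\phi\le1$ and $|\nabla\phi|\le1$. Define $Y:H\to H^\perp$ by $Y\bv=(I-P_\sigma)(\phi\bv)$, so that $Y^*\be=P_\sigma(\phi\be)$. Then $Y$ is compact, $Y\bv\in W$, and $\nabla\cdot Y\bv=\bv\cdot\nabla\phi$. Moreover,
\[
\|Y\bv\|_X\le C\|\bv\|,\qquad\|Y^*\be\|_X\le C\|\be\|,
\]
with $C$ independent of $\phi$.
\end{lemma}

\begin{proof}
Both $\phi\bv$ and $P_\sigma(\phi\bv)$ lie in $W$, which gives the statements about the divergence. The $L^2$ bounds are clear. By \eqref{overlap}, for $r\le r_2$ the set $\Omega\cap B(x,r)$ is covered by boundedly many sets $D(x_i,r)$. It therefore suffices to bound $L^2$ norms on such sets.

Write $Y\bv=\nabla\rho$. By \eqref{SP} and \eqref{parts}, Lemma \ref{lem_DG} applies with $\bF=\mathbf0$ and $g=-\bv\cdot\nabla\phi$. This proves the first bound.

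For the second, write $\be=\nabla\psi$ and $Y^*\be=\phi\nabla\psi-\nabla\pi$. Given $x$, normalize $\psi$ to have mean zero on $U=U(x,r_2)$. On $U$ we have
\[
Y^*\be=\nabla\rho+\bF,\qquad\rho=\phi\psi-\pi,\qquad\bF=-\psi\nabla\phi,
\]
and $\|\bF\|_{L^6(U)}\le C\|\be\|$ by \eqref{SP}. Since $Y^*\be\in H$, Lemma \ref{lem_DG} applies with $g=0$. Also $\|\bF\|_{L^2(D(x,r))}\le Cr\|\be\|$, and the second bound follows.

For compactness, use the partition of unity with $h=h_0$. Since $P_\sigma$ annihilates gradients,
\[
Y^*\nabla\psi=-\sum_iP_\sigma\big((\psi-\psi_{U_i})\nabla(\phi\eta_i)\big).
\]
Only finitely many terms are nonzero, and $H^1(U_i)$ embeds compactly in $L^2(U_i)$. So $Y^*$ is compact, and hence so is $Y$.
\end{proof}

We next construct an operator that imposes the no-slip condition at scale $h\le h_0$ without changing the divergence. For $\bF\in W$, the function $\nabla\cdot(\eta_i\bF)$ vanishes outside $U_i$ and has mean zero, by \eqref{parts}. We may therefore define
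\[
L_h\bF=\sum_i\bF_i,\qquad\bF_i=\cB_{U_i}\nabla\cdot(\eta_i\bF).
\]

\begin{lemma}\label{lem_L}
The operator $L_h$ maps $W$ into $H^1_0$. For $\bF\in W$ and $\bv\in H^1(\Omega)^3$,
\begin{align}
\|L_h\bF\|_{H^1}&\le C\big(h^{-1}\|\bF\|+\|\nabla\cdot\bF\|\big),\label{La}\\
|(\bv,\bF-L_h\bF)|&\le Ch\|\nabla\bv\|\big(\|\bF\|+h\|\nabla\cdot\bF\|\big),\label{Lb}\\
\|L_h\bF\|_X&\le C\big(\|\bF\|_X+\|\nabla\cdot\bF\|\big),\label{Lc}
\end{align}
with $C$ independent of $h$. Moreover, $(I-L_h)H^1_0\subset V$ and $L_hH\subset V$.
\end{lemma}

\begin{proof}
By \eqref{Bog} and the Poincar\'e and Sobolev inequalities in $H^1_0(U_i)$,
\begin{equation}\label{local}
h^{-1}\|\bF_i\|+\|\bF_i\|_{L^6}+\|\nabla\bF_i\|\le C\big(h^{-1}\|\bF\|_{L^2(U_i)}+\|\nabla\cdot\bF\|_{L^2(U_i)}\big).
\end{equation}
Together with \eqref{overlap}, this gives \eqref{La} and the corresponding bound for $\|L_h\bF\|$.

Let $B$ be a ball of radius $r\le1$, and let $CB$ be a fixed dilate of it. If $r\ge h$, then \eqref{local} gives
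\[
\|L_h\bF\|_{L^2(B)}\le C\big(\|\bF\|_{L^2(CB)}+h\|\nabla\cdot\bF\|\big).
\]
If $r<h$, then $B$ meets boundedly many $U_i$, and
\[
\|L_h\bF\|_{L^2(B)}\le Cr\|L_h\bF\|_{L^6(B)}\le Cr\big(h^{\alpha-\frac12}\|\bF\|_X+\|\nabla\cdot\bF\|\big).
\]
Since $\alpha<\frac12$, both right-hand sides are at most $Cr^{\frac12+\alpha}(\|\bF\|_X+\|\nabla\cdot\bF\|)$. This proves \eqref{Lc}.

For the remaining claims we may assume, by density and \eqref{La}, that $\bF\in C_c^\infty(\Omega)^3$. Then $\eta_i\bF$ is Lipschitz with compact support in $U_i$, and it is nonzero for only finitely many $i$. Mollifying it and using the last property of $\cB_{U_i}$, we see that $\eta_i\bF-\bF_i$ is an $H^1$ limit of divergence-free fields in $C_c^\infty(U_i)^3$. In particular it lies in $V$ and has integral zero. Hence $\bF-L_h\bF\in V$, and if $\bF\in\cV$ then also $L_h\bF\in V$. Furthermore,
\[
(\bv,\bF-L_h\bF)=\sum_i(\bv-\bv_{U_i},\eta_i\bF-\bF_i).
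\]
Now \eqref{Lb} follows from \eqref{SP}, \eqref{local}, and \eqref{overlap}.
\end{proof}

\section{Strong Convergence of Calmed Solutions}\label{sec_conv}

Fix $T>0$ and a sequence satisfying \eqref{conv}. Let $\phi_R(x)=\phi_1(x/R)$ for $R\ge1$, where $\phi_1$ is as in Lemma \ref{lem_Y} and equals $1$ on $B_1$. For $\chi\in C_c^\infty(0,T)$, define
\begin{equation}\label{flux}
\Pi^\epsilon_R=\int_0^T\Big[\chi\chi'(\ue,\phi_R\ue)+\chi^2\langle\bbf,\phi_R\ue\rangle-\nu\chi^2(\nabla\ue,\nabla(\phi_R\ue))\Big]dt.
\end{equation}
Formally, this is the flux of energy that the Bernoulli pressure carries out of the region $\{\phi_R=1\}$. The next lemma is the main step of the paper.

\begin{lemma}\label{lem_flux}
For each $\chi$ there is a subsequence along which
\[
\lim_{R\to\infty}\limsup_{\epsilon\to0^+}|\Pi^\epsilon_R|=0.
\]
\end{lemma}

\begin{proof}
Constants may now depend on $\Omega,\nu,T,\chi,\bu_0$, and $\bbf$. They never depend on $\epsilon$, and any dependence on other parameters is shown by subscripts. Time integrals and time norms are taken over $\R$. We write $\phi=\phi_R$, and we let $Y=Y_R$ be the operator of Lemma \ref{lem_Y}.

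Put $\bv=\chi\ue$ and $\bn=\chi\bN^\epsilon$, and define
\[
\langle\ell,\bpsi\rangle=\chi'(\ue,\bpsi)+\chi\langle\bbf,\bpsi\rangle-\nu(\nabla\bv,\nabla\bpsi),\qquad\bpsi\in H^1_0.
\]
Then $\dt\bv=\ell-\bn$ in $L^2(\R;V')$ by \eqref{weakcalm}, and $\Pi^\epsilon_R=\int\langle\ell,\phi\bv\rangle\,dt$. The energy bounds show that $\ell$ is bounded in $L^2H^{-1}$. With $q=2/\alpha$, \eqref{pointwise} and Lemma \ref{lem_trace} give
\begin{equation}\label{nbound}
\Big|\int(\bn,\bz)\,dt\Big|\le C\int_0^T\|\bz\|_X\|\ue\|^\alpha\|\ue\|_{H^1}^{2-\alpha}\,dt\le C\|\bz\|_{L^qX}.
\end{equation}

Let $S_0$ be the Fourier projection in time onto $\{|\tau|\le1\}$. For $k\ge1$, let $S_k$ be the projection onto $\{4^{k-1}<|\tau|\le4^k\}$. By the theorem of M. Riesz, these projections are bounded on $L^r(\R;E)$, uniformly in $k$, for every Hilbert space $E$ and every $1<r<\infty$. If $S_k\be=\be$, then Bernstein's inequality gives
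\begin{equation}\label{Bern}
\|\be\|_{L^qE}\le C2^{k(1-\alpha)}\|\be\|_{L^2E}.
\end{equation}
In that case $\|\dt\be\|_{L^2E}\le4^k\|\be\|_{L^2E}$, and also $\|\dt\be\|_{L^2E}\ge4^{k-1}\|\be\|_{L^2E}$ when $k\ge1$. Set
\[
\bv_k=S_k\bv,\qquad a_k=\|\bv_k\|_{L^2H^1}+\|S_k\ell\|_{L^2H^{-1}},\qquad L_k=L_{2^{-k}h_0}.
\]
By Plancherel's theorem, $\sum_ka_k^2\le C$. For $\bpsi\in L^2(\R;V)$ with $S_k\bpsi=\bpsi$, the equation for $\bv$ reads
\begin{equation}\label{band}
\int(\dt\bv_k,\bpsi)\,dt=\int\langle\ell,\bpsi\rangle\,dt-\int(\bn,\bpsi)\,dt.
\end{equation}
Together with \eqref{nbound}, this yields
\begin{equation}\label{master}
\Big|\int(\dt\bv_k,\bpsi)\,dt\Big|\le a_k\|\bpsi\|_{L^2H^1}+C\|\bpsi\|_{L^qX}.
\end{equation}

\emph{Step 1. Time regularity of $\bv$.}
Take $\bpsi=\dt\bv_k$ in \eqref{master}. Using $H^1_0\subset X$ and \eqref{Bern}, we find $\|\dt\bv_k\|_{L^2L^2}^2\le C2^{3k}$. Since $\bv_k$ is also bounded in $L^{2q}L^2$, interpolation gives
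\begin{equation}\label{vk}
\|\bv_k\|_{L^2L^2}\le C2^{-k/2},\qquad\|\bv_k\|_{L^qL^2}\le C2^{-\sigma k},
\end{equation}
where $\sigma=\alpha/(4-2\alpha)<\alpha$.

\emph{Step 2. Time regularity of $Y\bv$.}
Let $y_k=2^k\|Y\bv_k\|_{L^2L^2}$. We claim that, for every $\kappa>0$,
\begin{equation}\label{yk}
y_k\le C(a_k+2^{-\alpha k}),\qquad y_k\le C\kappa a_k+C_{\kappa,R}2^{-\alpha k}.
\end{equation}
This is trivial for $k=0$, so let $k\ge1$. Put $\be=\dt Y\bv_k$. Then
\begin{equation}\label{dual}
\|\be\|_{L^2L^2}^2=\int(\dt\bv_k,Y^*\be)\,dt,\qquad y_k\le4\cdot2^{-k}\|\be\|_{L^2L^2}.
\end{equation}
Let $\bz\in L^2(\R;H)$ with $S_k\bz=\bz$, and write $\bz=(\bz-L_k\bz)+L_k\bz$. We estimate the first part by \eqref{Lb}, using $\|\nabla\dt\bv_k\|_{L^2L^2}\le4^ka_k$. The second part takes values in $V$, so we estimate it by \eqref{master}, \eqref{La}, and \eqref{Lc}. The result is
\begin{equation}\label{rough}
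\Big|\int(\dt\bv_k,\bz)\,dt\Big|\le C2^ka_k\|\bz\|_{L^2L^2}+C\|\bz\|_{L^qX}.
\end{equation}
For $\bz=Y^*\be$, Lemma \ref{lem_Y} and \eqref{Bern} give $\|\bz\|_{L^qX}\le C2^{k(1-\alpha)}\|\be\|_{L^2L^2}$. The first bound in \eqref{yk} now follows from \eqref{dual}.

Since $Y^*$ is compact and $\cV$ is dense in $H$, there is an orthogonal projection $\Lambda$ of $H$ onto a finite-dimensional subspace of $\cV$ such that $(I-\Lambda)Y^*$ has norm at most $\kappa$. This operator maps $H^\perp$ into $X$ with norm at most $C_{\kappa,R}$, and $\Lambda Y^*$ maps $H^\perp$ into $V$ with norm at most $C_{\kappa,R}$. Apply \eqref{rough} to $(I-\Lambda)Y^*\be$, and \eqref{master} to $\Lambda Y^*\be$. By \eqref{dual} and \eqref{Bern},
\[
\|\be\|_{L^2L^2}\le C\kappa2^ka_k+C_{\kappa,R}2^{k(1-\alpha)}.
\]
This proves the second bound in \eqref{yk}.

\emph{Step 3. A formula for the flux.}
Let $\bw_k=L_kY\bv_k$. By Lemma \ref{lem_L},
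\[
\phi\bv_k-\bw_k=(I-L_k)(\phi\bv_k)+L_kP_\sigma(\phi\bv_k)\in L^2(\R;V),
\]
so this field is admissible in \eqref{band}. We have $\int(\dt\bv_k,\phi\bv_k)\,dt=0$, because $\bv_k\in H^1(\R;H)$. We also have $(\dt\bv_k,Y\bv_k)=0$, because $Y$ takes values in $H^\perp$. Therefore
\[
\int\langle\ell,\phi\bv_k\rangle\,dt-\int(\bn,\phi\bv_k)\,dt=I_k,
\]
where
\[
I_k=\int\langle\ell,\bw_k\rangle\,dt-\int(\bn,\bw_k)\,dt+\int(\dt\bv_k,Y\bv_k-\bw_k)\,dt.
\]
We now sum over $k$, and here the calming is used twice. Since $\bze$ is bounded, $\bn\in L^2L^2$, so the sum may be taken inside both integrals on the left. By \eqref{pointwise}, $(\bn,\phi\bv)=0$. Hence
\begin{equation}\label{series}
\Pi^\epsilon_R=\sum_{k\ge0}I_k.
\end{equation}

Note that $\|\nabla\cdot Y\bv_k\|\le\|\bv_k\|$. By \eqref{La}, \eqref{Lb}, and \eqref{vk}, the first and third terms of $I_k$ are at most $Ca_k(y_k+2^{-k/2})$ in absolute value. By \eqref{nbound}, \eqref{Lc}, and Lemma \ref{lem_Y}, the second is at most $C\|\bv_k\|_{L^qL^2}\le C2^{-\sigma k}$. Inserting \eqref{yk}, we obtain
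\begin{equation}\label{Ik}
|I_k|\le C(a_k^2+2^{-\sigma k}),\qquad|I_k|\le C\kappa a_k^2+C_{\kappa,R}2^{-\sigma k}.
\end{equation}
For fixed $k$, the operator $L_k$ is bounded from $W$ to $H^1_0\subset X$, and $\bv$ is supported in $[0,T]$. So we also have
\begin{equation}\label{Ikfixed}
|I_k|\le C_k\|Y\bv\|_{L^qW}\le C_k\big(\|Y_R\ue\|_{L^q(0,T;L^2)}+R^{-1}\big).
\end{equation}

\emph{Step 4. Passage to the limit.}
By a diagonal argument, choose a subsequence along which $a_k\to\bar a_k$ for every $k$. This choice does not depend on $R$, and $\sum_k\bar a_k^2\le C$ by Fatou's lemma. For fixed $R$, the second bound in \eqref{Ik} shows that the tails of the series \eqref{series} are small uniformly in $\epsilon$. Thus
\begin{equation}\label{limsup}
\limsup_{\epsilon\to0^+}|\Pi^\epsilon_R|\le\sum_{k\ge0}\limsup_{\epsilon\to0^+}|I_k|.
\end{equation}
By the first bound in \eqref{Ik}, the $k$-th term on the right is at most $C(\bar a_k^2+2^{-\sigma k})$, for every $R$.

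Since $Y_R$ is compact, \eqref{conv} gives $Y_R\ue(t)\to Y_R\bu(t)$ in $L^2$ for every $t$. Moreover, $\|Y_R\bu(t)\|\le\|(1-\phi_R)\bu(t)\|$, because $\bu(t)\in H$. By \eqref{Ikfixed} and dominated convergence in time, each term on the right of \eqref{limsup} tends to zero as $R\to\infty$. Dominated convergence in $k$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm_conv}}
It suffices to show that every subsequence has a further subsequence converging strongly. We may therefore assume that
\[
\|\ue(\cdot)\|^2\overset{*}{\rightharpoonup}\|\bu(\cdot)\|^2+\Gamma\qquad\text{in }L^\infty(0,T).
\]
By \eqref{conv}, $\Gamma\ge0$. We must show that $\Gamma=0$.

Fix $\chi\in C_c^\infty(0,T)$. By the energy identity for $\ue$, the right-hand side of \eqref{flux} vanishes when $\phi_R$ is replaced by $1$. Subtracting this identity from \eqref{flux} and discarding the term $\nu\iint\chi^2(1-\phi_R)|\nabla\ue|^2\ge0$, we find
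\[
-\int_0^T\chi\chi'\int_\Omega(1-\phi_R)|\ue|^2\,dx\,dt
\le\Pi^\epsilon_R+\int_0^T\chi^2\langle\bbf,(1-\phi_R)\ue\rangle\,dt+\frac CR.
\]
Let $\epsilon\to0^+$ along the subsequence of Lemma \ref{lem_flux}. By the local strong convergence in \eqref{conv}, the inner integral on the left converges weak-$*$ to $\Gamma+\int_\Omega(1-\phi_R)|\bu|^2\,dx$. Next let $R\to\infty$. Since $(1-\phi_R)\bu\to\mathbf0$ in $L^2(0,T;H^1)$, we obtain
\[
\int_0^T(\chi^2)'\,\Gamma\,dt\ge0.
\]
Letting $\chi^2$ approximate the indicator function of $(s,t)$, we conclude that $\Gamma(t)\le\Gamma(s)$ for all Lebesgue points $s<t$ of $\Gamma$.

On the other hand, the energy identity gives, for almost every $s$,
\[
\Gamma(s)\le\|\bu_0\|^2-\|\bu(s)\|^2+C\|\bbf\|_{L^2(0,s;V')}.
\]
By weak continuity, $\liminf_{s\to0^+}\|\bu(s)\|\ge\|\bu_0\|$. Hence $\Gamma=0$ almost everywhere. The norms of $\ue$ in $L^2(0,T;L^2)$ therefore converge to that of $\bu$, and the weak convergence is strong. \qed

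\section{The Strong Energy Inequality}\label{sec_SEI}

\subsection{Proof of Theorem \ref{thm_SEI}}
Let $\bu$ be a limit as in \eqref{conv}. By Theorem \ref{thm_conv}, along a subsequence we have $\ue(s)\to\bu(s)$ in $H$ for almost every $s>0$. The same holds trivially for $s=0$. For such $s$ and any $t\ge s$, Theorem \ref{thm_calm} gives
\[
\frac12\|\ue(t)\|^2+\nu\int_s^t\|\nabla\ue\|^2\,d\tau=\frac12\|\ue(s)\|^2+\int_s^t\langle\bbf,\ue\rangle\,d\tau.
\]
The right-hand side converges, and the left-hand side is lower semicontinuous under the weak convergences in \eqref{conv}. This proves \eqref{SEI}. \qed

\section{A Rigid Body of Arbitrary Shape}\label{sec_body}

In this section all norms and integrals are over $\R^3$. The new difficulty is the operator
\[
\cR_\bb\bv=((\bb\times x)\cdot\nabla)\bv-\bb\times\bv,
\]
whose coefficient is unbounded. We calm it as well. Let $O_\bb$ be the rotation $\exp(\bb\times\cdot)$, and define
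\[
Q_\bb\bv(x)=O_\bb^{-1}\bv(O_\bb x),\qquad\cR^\epsilon_\bb=\frac{Q_{\epsilon\bb}-Q_{-\epsilon\bb}}{2\epsilon}.
\]
The operators $Q_\bb$ are unitary on $L^2$ and strongly continuous in $\bb$, and $s\mapsto Q_{s\bb}$ is the group generated by $\cR_\bb$. Hence $\cR^\epsilon_\bb$ is skew-adjoint, has norm at most $1/\epsilon$, and preserves divergence-free fields. For $\bpsi\in C_c^\infty(\R^3)^3$ we have $\|\cR_\bb^\epsilon\bpsi\|\le C_{\bpsi}|\bb|$, and $\cR^\epsilon_\bb\bpsi\to\cR_\bb\bpsi$ in $L^2$, locally uniformly in $\bb$.

\subsection{Proof of Theorem \ref{thm_body}}
We approximate \eqref{body} by
\begin{multline}\label{cbody}
\frac{d}{dt}(\mu\ue,\bpsi)+\nu(\nabla\ue,\nabla\bpsi)+(\bN^\epsilon,\bpsi)\\
=\big((\ba^\epsilon\cdot\nabla)\ue+\cR^\epsilon_{\bb^\epsilon}\ue-(\mu-1)\bb^\epsilon\times\ue,\bpsi\big),\qquad\bpsi\in V_\cO,
\end{multline}
with $\ue(0)=\bu_0$, where $\ue=\ba^\epsilon+\bb^\epsilon\times x$ on $\cO$. The term $\bN^\epsilon$ and the three terms on the right are each orthogonal to $\ue$. For fixed $\epsilon$, each is bounded in $L^2(0,T;L^2)$ by the energy.

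The argument of Section \ref{sec_calm} therefore applies, with $H_\cO$ given the inner product $(\mu\,\cdot,\cdot)$ and with the Galerkin systems solved by Peano's theorem. To pass to the limit in the new terms, we move $\ba\cdot\nabla$ and $\cR^\epsilon_\bb$ onto the test function. We then use that weak convergence in $H_\cO$ at each time implies convergence of $\ba(t)$ and $\bb(t)$. We obtain solutions $\ue$ with $\dt\ue\in L^2(0,T;V_\cO')$ that satisfy \eqref{SEIbody} with equality for all $s\le t$. A subsequence converges, as in \eqref{conv}, to a solution $\bu$ of \eqref{body}. As in Section \ref{sec_SEI}, it remains to prove that the convergence is strong in $L^2(0,T;L^2(\R^3))$.

Let $\theta(x)=\theta_1(|x|/R)$ be a smooth cutoff equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$, where $R$ is large enough that $\cO\subset B_R$. For divergence-free $\bv\in L^2(\R^3)^3$, let $G\bv$ be the velocity generated by the distant vorticity:
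\[
G\bv=\curl(-\Delta)^{-1}(\theta\curl\bv)=\theta\bv+J_1\bv,
\]
where
\[
J_1\bv=\nabla(-\Delta)^{-1}(\nabla\theta\cdot\bv)-\curl(-\Delta)^{-1}(\nabla\theta\times\bv).
\]
We have $\|\nabla\theta\|_{L^3}\le C$ and $\|\nabla\theta\|_{L^\infty}+\|\nabla^2\theta\|_{L^3}\le C/R$. Sobolev's inequality and Plancherel's theorem then give
\begin{equation}\label{J1}
\|J_1\bv\|\le C\|\bv\|_{L^2(B_{2R}\setminus B_R)},\qquad\|\nabla J_1\bv\|\le\frac CR\|\bv\|.
\end{equation}
The adjoint of $G$ on divergence-free fields is
\[
G^*\bw=\curl(\theta\bA)=\theta\bw+\nabla\theta\times\bA,\qquad\bA=\curl(-\Delta)^{-1}\bw,
\]
and $\|\bA\|_{L^6}+\|\nabla\bA\|\le C\|\bw\|$. Combining these formulas, we find
\begin{equation}\label{J}
G^*G\bv=\theta^2\bv+J\bv,\qquad\|J\bv\|_{L^6}+\|\nabla J\bv\|\le\frac CR\|\bv\|.
\end{equation}

The field $G^*G\bv$ vanishes on $B_R$. If $\bv\in H^1$, then approximating $\bA$ by test functions in the norm $\|\nabla\bA\|_{H^1}$ shows that $G^*G\bv$ is an $H^1$ limit of divergence-free test fields vanishing on $B_R$. So $G^*G$ is bounded on $V_\cO$. It is also self-adjoint on $H_\cO$, since $(\mu\bv,G^*G\bw)=(G\bv,G\bw)$. Hence we may take $\bpsi=G^*G\ue$ in \eqref{cbody}, and the time derivative gives $\frac12\frac d{dt}\|G\ue\|^2$.

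The term containing $\mu-1$ vanishes, as it is supported in $\cO$. Because $\theta$ is radial, $G$ commutes with every $Q_\bb$. Thus
\[
(\cR^\epsilon_{\bb^\epsilon}\ue,G^*G\ue)=(\cR^\epsilon_{\bb^\epsilon}G\ue,G\ue)=0.
\]
By \eqref{pointwise}, $(\bN^\epsilon,\theta^2\ue)=0$. With \eqref{J} and integration by parts, the remaining terms satisfy
\begin{align*}
|(\bN^\epsilon,G^*G\ue)|&\le\|\curl\ue\|\|\ue\|_{L^3}\|J\ue\|_{L^6}\le\frac CR\|\ue\|\|\ue\|_{H^1}^2,\\
|((\ba^\epsilon\cdot\nabla)\ue,G^*G\ue)|&\le\frac CR|\ba^\epsilon|\|\ue\|^2,\\
(\nabla\ue,\nabla G^*G\ue)&\ge-\frac CR\|\nabla\ue\|\|\ue\|.
\end{align*}
Integrating in time and using the energy identity, we obtain
\[
\sup_{0\le t\le T}\|G\ue(t)\|^2\le\|G\bu_0\|^2+\frac{C_T}R,
\]
uniformly in $\epsilon$. By \eqref{J1} and the local strong convergence in \eqref{conv},
\begin{multline*}
\limsup_{\epsilon\to0^+}\int_0^T\|\ue\|_{L^2(\R^3\setminus B_{2R})}^2\,dt\\
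\le C_T\Big(\|\bu_0\|^2_{L^2(\R^3\setminus B_R)}+\frac1R+\int_0^T\|\bu\|^2_{L^2(\R^3\setminus B_R)}\,dt\Big).
\end{multline*}
The right-hand side tends to zero as $R\to\infty$. Hence $\ue\to\bu$ in $L^2(0,T;L^2(\R^3))$, and \eqref{SEIbody} follows.

For a fixed domain with bounded complement, take the solutions of Theorem \ref{thm_calm} and choose $R$ so that $\R^3\setminus\Omega\subset B_R$. Then $G^*G$ is bounded on $V$, and the same estimates hold with $\mu=1$ and $\ba^\epsilon=\bb^\epsilon=\mathbf0$. \qed

\section{Conclusions}

We have shown that calmed approximations lose no energy at infinity in two settings: locally inner uniform domains, and the exterior of an arbitrary compact obstacle, fixed or freely moving. In both settings the limit is a weak solution satisfying the strong energy inequality. Both proofs rest on the pointwise identity $\bN^\epsilon\cdot\ue=0$, which leaves only a smoother correction to be paired with the nonlinearity.

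The problem remains open for arbitrary domains with noncompact boundary. We do not expect the estimates of Section \ref{sec_linear} to hold without some geometric hypothesis. Heuristically, two small holes joined by a closed chamber carry the same flux however far apart they are, so such a chamber can move small-scale energy over any distance.

\section*{Appendix}
\subsection*{Proof of Proposition \ref{prop_geom}}
Put $r_1=\min\{1,r_0/2\}$, $K=5/c$, and $c_1=c^3/8$, and write $\delta(y)=\dist(y,\partial\Omega)$. Let $x\in\Omega$ and $r\le r_1$. Since $\Omega$ is connected and unbounded, there is a point at inner distance exactly $r$ from $x$. Join $x$ to it by a curve $\gamma$ as in Definition \ref{def_uniform}, and let $x^*=\gamma(r/2)$. Then $d_\Omega(x,x^*)\le r/2$ and $\delta(x^*)\ge cr/2$. So $B(x^*,cr/2)\subset D(x,r)$, which proves (1).

For $y\in D(x,r)$, let $\gamma_y$ be a curve from $y$ to $x^*$ as in Definition \ref{def_uniform}. Its length satisfies $l_y\le2r/c$, so $cr/4\ge c^2s/8$ for all $s\le l_y$. If $l_y-s\le cr/4$, then $\delta(\gamma_y(s))\ge cr/4$. Otherwise, $\delta(\gamma_y(s))\ge c\min\{s,cr/4\}$. In both cases $\delta(\gamma_y(s))\ge c_1s$. Define
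\[
U(x,r)=D(x,r)\cup\bigcup_{y\in D(x,r)}\ \bigcup_{0<s\le l_y}B(\gamma_y(s),c_1s).
\]
This set is open, and it is contained in $D(x,Kr)$.

For $y\in D(x,r)$, the curve $\gamma_y$ satisfies the John condition in $U(x,r)$. From a point of $B(\gamma_y(s_0),c_1s_0)$, go straight to $\gamma_y(s_0)$ and then follow $\gamma_y$ to $x^*$. Along the straight segment, the distance to $\partial U(x,r)$ is at least the length traveled. At $\gamma_y(s)$, $s\ge s_0$, the length traveled is at most $s$, and the distance is at least $c_1s$. This proves (2). \qed

\end{document}
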